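\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath}
\usepackage{bm}

\newcommand{\cN}{{\cal N}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cL}{{\cal L}}

\begin{document}

\begin{frontmatter}

\title{Attractive Bose gas: Stationary States and the Collapse Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Since the first experiments on $^7$Li, the collapse of a trapped condensate with attractive interactions has been pictured as the merger of one metastable state with one barrier state. This picture comes from Gaussian trial functions and numerical solutions. Here it is proved for the full three-dimensional Gross-Pitaevskii equation in a spherical harmonic trap. After a short account of earlier work, we establish the shape of the nodeless states and of their response to a change in the chemical potential. These properties show that the number of atoms, as a function of the chemical potential, has a single stationary point, which is a nondegenerate maximum $N_c$. There are thus exactly two nodeless states for every $N<N_c$, one stable and one unstable, and the energy has no local minimum for $N\ge N_c$. Applications include the laws $(1-N/N_c)^{3/2}$ for the energy barrier and $(1-N/N_c)^{1/4}$ for the breathing frequency. The usual Gaussian estimates of the critical number and critical radius become rigorous one-sided bounds. The proofs use no numerical input.
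\end{abstract}

\end{frontmatter}

\tableofcontents

\section{Introduction to attractive condensates: brief review of the collapse threshold}\label{intro}

A trap allows a limited number of bosons with negative scattering length $a$ to form a condensate, because their zero-point motion resists the attraction. In $^7$Li this number is of order $10^3$, and a condensate that grows beyond it collapses~\cite{Sack99}. We consider $N$ atoms of mass $M$ in a spherical harmonic trap with frequency $\omega_0$ and oscillator length $d_0=\sqrt{\hbar/M\omega_0}$, described by the Gross-Pitaevskii (GP) equation.

\subsection{Gaussian picture}

The standard treatment appears in Sec.~4.5 of the review by Fetter and Foot~\cite{Fett12}. A Gaussian of width $\beta d_0$ has the energy
\begin{equation}\label{Eg}
E_g(\beta)=\frac12N\hbar\omega_0\left[\frac32\left(\frac1{\beta^2}+\beta^2\right)-\sqrt{\frac2\pi}\,\frac{N|a|}{d_0}\,\frac1{\beta^3}\right].
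\end{equation}
For small $N$ this function has one minimum and one maximum. They merge when $N|a|/d_0\approx0.671$, at the width $\beta=5^{-1/4}$. Since the energy is unbounded below, the variational principle does not by itself say how these features relate to the GP equation. In particular, a calculation with one parameter cannot exclude further stationary states or a second window of stability.

\subsection{numerical and rigorous studies}

Numerical solutions place the threshold at $N_c|a|/d_0\approx0.575$~\cite{Rupr95}. Ueda and Leggett~\cite{Ueda98} found variationally that the breathing frequency vanishes like $(1-N/N_c)^{1/4}$. Huepe and coworkers~\cite{Huep99,Huep03} computed a stable and an unstable branch and fitted them to the scaling laws of a saddle-node bifurcation.

Rigorous results cover the two ends of the family of nodeless states. Fukuizumi and Ohta proved stability for chemical potential $\mu$ close to $\frac32\hbar\omega_0$~\cite{Fuku03a}. They proved instability when the kinetic energy exceeds five times the trap energy, as happens for large negative $\mu$~\cite{Fuku03b}, and Ohta~\cite{Ohta18} showed that arbitrarily small perturbations can then cause collapse in finite time. An, Guo, Luo, and Molle~\cite{An26} construct local energy minima in a large class of traps and prove their uniqueness, as states of least energy, for sufficiently small $N$.

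Several related problems have also been studied. For a spherical box, Noris, Tavares, and Verzini~\cite{Nori14} found at least two positive states below a maximal $N$. Bai~\cite{Bai26} recently proved that $N(\mu)$ is strictly monotone in a two-dimensional harmonic trap, and Ref.~\cite{Doub26} counts the positive states of an untrapped equation with two attractive powers. To our knowledge, the number of turning points of $N(\mu)$ in the three-dimensional trap has remained undetermined.

\subsection{exact form of the threshold}\label{result}

Call a state nodeless if it is positive apart from a constant phase, and identify states that differ only by such a phase. There is one nodeless stationary state for each $\mu<\frac32\hbar\omega_0$ (see Sec.~\ref{units}); let $N(\mu)$ be its number of atoms. We prove the following statements.
\begin{enumerate}
\item[(1)] {\em The function $N(\mu)$ tends to zero at both ends of its range and has exactly one stationary point $\mu_c$, where $d^2N/d\mu^2<0$. With $N_c=N(\mu_c)$, there are exactly two nodeless stationary states for $0<N<N_c$, one for $N=N_c$, and none for $N>N_c$.}
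\item[(2)] {\em For $N<N_c$, the state with $\mu>\mu_c$ is dynamically stable and is the only local minimum of the GP energy at that $N$. The state with $\mu<\mu_c$ is unstable and lies at the top of the lowest path to collapse. For $N\ge N_c$ there is no local minimum.}
\item[(3)] {\em As $N\to N_c$ from below, the energy barrier and the breathing frequency are asymptotic to positive multiples of $(1-N/N_c)^{3/2}$ and $(1-N/N_c)^{1/4}$.}
\item[(4)] {\em The Gaussian model strictly overestimates $N_c$. It strictly underestimates $\mu_c$ and the mean square radius at the threshold.}
\end{enumerate}
The central statement is (1), and its proof occupies Secs.~\ref{states}--\ref{curv}. Section~\ref{appl} completes the others.

\section{Nodeless states in a spherical trap}\label{states}

\subsection{dimensionless GP equation}\label{units}

Measure lengths in units of $d_0$ and time in units of $2/\omega_0$, and write the condensate wave function as $\Psi=(8\pi|a|d_0^2)^{-1/2}\psi$. The GP equation becomes
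\begin{equation}\label{TDGP}
i\,\partial_t\psi=\left(-\nabla^2+r^2-|\psi|^2\right)\psi .
\end{equation}
With the scalar product $(f_1,f_2)=(4\pi)^{-1}\,{\rm Re}\int dV f_1^*f_2$, define
\begin{equation}
\cN=(\psi,\psi),\quad T=(\bm\nabla\psi,\bm\nabla\psi),\quad U=(r\psi,r\psi),\quad P=(|\psi|^2,|\psi|^2).
\end{equation}
Then $\cN=2N|a|/d_0$, and the energy per particle is $\frac12\hbar\omega_0\,\cE/\cN$ with $\cE=T+U-\frac12P$. All states belong to the energy space, with norm $(T+U)^{1/2}$, which embeds compactly in $L^2$ and $L^4$. Equation~(\ref{TDGP}) is locally well posed in this space and conserves $\cN$ and $\cE$, and a solution continues as long as its norm stays bounded~\cite[Sec.~9.2]{Caze03}.

A stationary state $\psi=e^{i\lambda t}u$ has $\mu=-\frac12\hbar\omega_0\lambda$ and obeys
\begin{equation}\label{GP}
\left(-\nabla^2+r^2+\lambda\right)u=u^3
\end{equation}
when $u$ is real. We rely on one known theorem about this equation: a positive solution exists precisely for $\lambda>-3$, and it is spherically symmetric and unique~\cite{Li93,Hiro02,Shio13}. By compactness, the minimum
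\begin{equation}\label{J}
J(\lambda)=\min_{\psi\neq0}\frac{T+U+\lambda\cN}{\sqrt P}
\end{equation}
is attained, and uniqueness identifies the positive minimizers as the multiples of $u$. Hence $P[u]=J^2$, and symmetric rearrangement gives $u'\le0$. Compactness and uniqueness also make $u$ continuous in $\lambda$. A prime denotes $\partial/\partial r$, a dot will denote $\partial/\partial\lambda$, and $\int$ without limits means $\int_0^\infty dr$.

\subsection{shape of the condensate}\label{shape}

Introduce the density $n=u^2$, the radial weight $\rho=r^2n$, and
\begin{equation}
p=-\frac{u'}{u},\qquad b=\frac pr,\qquad x=rp,\qquad m=\int_0^r\rho,\qquad \bar m=\int_r^\infty\rho .
\end{equation}
For a Gaussian, $b$ would be the constant $\beta^{-2}$. Equation~(\ref{GP}) takes the form
\begin{equation}\label{ric}
p'=p^2-\frac{2p}r+n-r^2-\lambda ,
\end{equation}
and the usual oscillator asymptotics of the decaying solution give $b\to1$ for $r\to\infty$. We need four properties of the profile.

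{\em (a) The function $b$ is nonincreasing.} Differentiation of Eq.~(\ref{ric}) gives
\begin{equation}
(r^4nb')'=2r^4n\,(b^2-nb-1).
\end{equation}
Suppose that $b'>0$ on a maximal interval $(r_1,r_2)$. Since $r^4nb'$ vanishes at $r_1$, the right-hand side is positive at some point of the interval, and there $b>\frac12(n+\sqrt{n^2+4})>1$. This inequality persists up to $r_2$, because $b$ increases and $n$ does not. Thus $r^4nb'$ cannot return to zero, so that $r_2=\infty$, which contradicts $b\to1$.

It follows that $b\ge1$. Hence $n$ is strictly decreasing and $\bar m/\rho=O(1/r)$ at large $r$. Moreover $\rho=-(r/2b)\,n'$ with $r/b$ strictly increasing, and integration from $r$ to infinity yields
\begin{equation}\label{tail}
2p\,\bar m>\rho .
\end{equation}

{\em (b) The derivative $x'$ is positive for $r>0$.} By Eqs.~(\ref{GP}) and (\ref{ric}), the virial function
\[
\Pi=r^3\left[u'^2+\tfrac12u^4-(r^2+\lambda)u^2\right]+r^2uu'
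\]
satisfies
\begin{equation}\label{Pi}
\Pi=\rho\left(x'-\tfrac12rn\right),\qquad \Pi'=\rho\left(\tfrac12n-2\lambda-4r^2\right).
\end{equation}
It vanishes at zero and infinity, and the last bracket is strictly decreasing. Therefore $\Pi>0$, which gives $x'>0$. Integrating $\Pi'$ and using $T+U+\lambda\cN=P$, we also obtain the virial relations
\begin{equation}\label{virial}
P=4\lambda\cN+8U,\qquad T-U=\tfrac34P,\qquad 3\lambda\cN=T-7U .
\end{equation}

{\em (c) The ratio $m/(r\rho)$ is increasing.} It equals $\int_0^1ds\,s^2\,n(sr)/n(r)$. The derivative of $\ln[n(sr)/n(r)]$ with respect to $\ln r$ is $2[x(r)-x(sr)]$, which is positive by (b).

{\em (d) The ratio $\bar m/\rho$ is decreasing.} The function $z=-\rho'/2\rho=p-1/r$ obeys $z'=z^2+n-r^2-\lambda$, so that $(\rho z')'=-\rho\,(2r-n')<0$. Since $\rho z'$ vanishes at infinity, $z'>0$. Thus $\ln\rho$ is concave, and $\bar m/\rho=\int_0^\infty ds\,\rho(r+s)/\rho(r)$ decreases. Note also that $x'=z+rz'>z$ tends to infinity with $r$.

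\subsection{Gaussian estimate as an upper bound}\label{gauss}

For each $\lambda>-3$, define $\beta\in(0,1)$ by the decreasing relation
\begin{equation}\label{lamb}
\lambda=\tfrac12\beta^{-2}-\tfrac72\beta^2 ,
\end{equation}
which holds at the stationary points of Eq.~(\ref{Eg}). Define the true width $\bar\beta$ of $u$ by $U/\cN=\frac32\bar\beta^2$. Since $u$ is not a Gaussian, the uncertainty principle gives $T/\cN>\frac32\bar\beta^{-2}$. The last relation in Eq.~(\ref{virial}) then shows that $\lambda>\frac12\bar\beta^{-2}-\frac72\bar\beta^2$, and hence that $\bar\beta>\beta$. The first relation now gives
\[
P/\cN=4\lambda+12\bar\beta^2>2(\beta^{-2}-\beta^2).
\]
On the other hand, the Gaussian of width $\beta$ is a legitimate trial function in Eq.~(\ref{J}), so that
\[
P=J^2\le4\sqrt{\pi/2}\;\beta^3(\beta^{-2}-\beta^2)^2 .
\]
Division of these two inequalities yields
\begin{equation}\label{upper}
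\frac{N|a|}{d_0}=\frac{\cN}2<\sqrt{\frac\pi2}\,\left(\beta-\beta^5\right)\le\frac{2\sqrt{2\pi}}{5^{5/4}}\approx0.671 .
\end{equation}
The middle expression is just the Gaussian prediction, which therefore lies above the exact curve at every chemical potential. In particular, $\cN\to0$ both for $\lambda\to-3$ and for $\lambda\to\infty$.

\section{Response to a change in the chemical potential}\label{resp}

\subsection{linearized equation}

Small real perturbations of $u$ involve the operator $L=-\nabla^2+r^2+\lambda-3n$. For radial $f$ it is convenient to write
\begin{equation}\label{L}
L(uf)=u\,\cL f,\qquad \cL f=-\frac{(\rho f')'}\rho-2nf .
\end{equation}
The second variation of Eq.~(\ref{J}) shows that $(\eta,L\eta)\ge0$ for real $\eta$ with $(\eta,u^3)=0$. For $\eta=uf$ this condition reads
\begin{equation}\label{poinc}
\int\rho f'^2\ge2\int\rho nf^2\qquad\hbox{whenever}\quad\int\rho nf=0 .
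\end{equation}
Since $Lu=-2u^3$, the operator $L$ has exactly one negative eigenvalue.

Suppose that a radial $\eta=uf$ in the energy space solves $L\eta=-\sigma u$, with $\sigma=0$ or $1$. Then $\eta$ is smooth and bounded, and $(\rho f')'=\rho\,(\sigma-2u\eta)$. The function $\rho f'=r^2(u\eta'-\eta u')$ is integrable, so its limit at infinity is zero. Consequently
\begin{equation}\label{growth}
|f'|\le{\rm const}\times\bar m/\rho=O(1/r).
\end{equation}
This estimate and the Gaussian decay of $\rho$ remove all boundary terms at infinity below.

\subsection{sign rule and absence of radial zero modes}\label{rule}

Let $f$ be a smooth radial function for which $f$, $f'$, and $\cL f$ grow at most polynomially, and put $G=\cL f/n$. We shall use the following sign rule: {\em if $I$ is a maximal interval on which $f'>0$, then $G'>0$ somewhere in $I$.} The same statement holds with both signs reversed.

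To prove it, let $\bar f$ be the mean of $f$ over $I$ with weight $\rho n$. Since $\rho f'$ vanishes at both ends of $I$,
\begin{equation}\label{ruleid}
\int_I\rho f'^2-2\int_I\rho n\,(f-\bar f)^2=\int_I\rho n\,[G-G(r_*)]\,(f-\bar f),
\end{equation}
where $r_*\in I$ is defined by $f(r_*)=\bar f$. If $G$ were nonincreasing on $I$, the right-hand side would be nonpositive. It is therefore enough to show that the left-hand side is positive.

First assume that $I\ne(0,\infty)$. Extend $f$ continuously by constants outside $I$, call the result $\tilde f$, and let $c$ be its mean over $(0,\infty)$ with weight $\rho n$. Equation~(\ref{poinc}) gives
\[
\int_I\rho f'^2\ge2\int\rho n\,(\tilde f-c)^2>2\int_I\rho n\,(f-\bar f)^2 .
\]
The last step is strict because equality would require both $c=\bar f$ and $\tilde f=c$ outside $I$, whereas the end values of $f$ differ from $\bar f$.

The case $I=(0,\infty)$ requires that $L$ have no radial zero mode. This fact is known~\cite{Shio16}, and the substitution used by Kabeya and Tanaka~\cite{Kabe99} gives a short proof here. Let $uf$ be such a mode. It has $G=0$, and $f$ is not constant, so the case just treated makes $f$ strictly monotone on $(0,\infty)$. Set
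\[
y=r^{2/3}u,\qquad \tilde y=yf,\qquad K=-r^{4/3}(r^2+\lambda)-\tfrac29r^{-2/3}.
\]
Equation~(\ref{GP}) becomes $r^{2/3}(r^{2/3}y')'+Ky+y^3=0$, and $\tilde y$ solves its linearization. Hence
\[
\left(r^{4/3}y'^2+Ky^2+\tfrac12y^4\right)'=K'y^2,\qquad
\left(r^{4/3}y'\tilde y'+Ky\tilde y+y^3\tilde y\right)'=K'y^2f .
\]
Both brackets vanish at zero and infinity, so that $\int K'y^2(f-c)=0$ for every constant $c$. But
\[
K'=r^{-5/3}\left(\tfrac4{27}-\tfrac43\lambda r^2-\tfrac{10}3r^4\right)
\]
changes sign exactly once. Choosing $c$ as the value of $f$ at that point gives an integrand of one sign, which is a contradiction.

Finally, equality in Eq.~(\ref{poinc}) would imply $L(uf)=c\,u^3$. The scalar product with $u$ gives $c=0$, and hence $f=0$. Equation~(\ref{poinc}) is thus strict for $f\neq0$, which completes the proof of the sign rule.

\subsection{comparison with a uniform dilation}\label{dil}

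Since $L$ is invertible on radial functions, the implicit function theorem shows that $u$ depends smoothly on $\lambda$, with $L\dot u=-u$. Define the relative response $h=\dot u/u$ and its slope $q=-h'$. They satisfy $\cL h=-1$, or equivalently
\begin{equation}\label{h}
(\rho q)'=\rho\,(2nh-1).
\end{equation}
Here $G=-1/n$ is decreasing, and the sign rule gives $q\ge0$.

Now compare $h$ with the response to a dilation. The function $s\,u(sr)$ solves Eq.~(\ref{GP}) with $r^2+\lambda$ replaced by $s^4r^2+s^2\lambda$, and its derivative at $s=1$ is $u(1-x)$. It follows that
\begin{equation}\label{Lx}
\cL x=4r^2+2\lambda-2n .
\end{equation}
For the combination $f=h+cx$ with $c>0$, we therefore have
\begin{equation}
G=\frac{4cr^2+2c\lambda-1}n-2c,\qquad
G'=\frac{8c\,rb}{n}\left(\frac1b+r^2+\frac\lambda2-\frac1{4c}\right).
\end{equation}
The last bracket increases by property (a), so $G'$ cannot pass from positive to negative values. By the sign rule, neither can $f'=x'\,(c-q/x')$. Since $c>0$ is arbitrary, we conclude that
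\begin{equation}\label{kappa}
\kappa(r)=q/x'\quad\hbox{is nonincreasing.}
\end{equation}

The function $\kappa$ is finite at the origin, and it tends to zero at infinity by Eq.~(\ref{growth}) and property (d). It cannot vanish at finite $r$, since $h$ would then be constant beyond that point, contrary to Eq.~(\ref{h}). Thus $h$ is strictly decreasing. In terms of the finite positive measure $d\nu(R)=-\kappa'(R)\,dR$, integration of $q=\kappa x'$ gives
\begin{equation}\label{super}
h(r)=h(0)-\int_0^\infty d\nu(R)\,\min\{x(r),x(R)\}.
\end{equation}
The exact response is a positive superposition of dilations, each cut off at some radius $R$.

\section{Curvature at a turning point}\label{curv}

Throughout this section, $\lambda$ is any value at which $\dot\cN=2\int\rho h=0$. We show that $\ddot\cN<0$ there.

\subsection{qualitative picture}

Under a uniform compression, the attraction in Eq.~(\ref{Eg}) grows like $\beta^{-3}$ and the kinetic energy like $\beta^{-2}$. The Gaussian threshold reflects the difference between the exponents 3 and 2. In the true condensate the core is compressed more strongly than the outer region. We shall find that the same two numbers still control the curvature in the core, and that the outer region is too dilute to reverse the sign.

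\subsection{quantitative description in terms of a displacement}

A second derivative of Eq.~(\ref{GP}) gives $L\ddot u=6u\dot u^2-2\dot u$. Since $(u,\ddot u)=-(\dot u,L\ddot u)$, we obtain
\begin{equation}\label{Ndd}
\ddot\cN=2(\dot u,\dot u)+2(u,\ddot u)=-6\int\rho h^2(2nh-1)=-12\,Z,
\end{equation}
where Eq.~(\ref{h}) and an integration by parts give
\begin{equation}\label{Z}
Z=\frac12\int\rho h^2(2nh-1)=\int\rho hq^2 .
\end{equation}
The sign of $Z$ is not evident, because $h$ changes sign.

At a turning point, a change in $\lambda$ merely redistributes the atoms to first order. It is therefore natural to introduce
\begin{equation}\label{v}
F=\int_0^r\rho h=-\int_r^\infty\rho h,\qquad v=\frac F\rho,\qquad \alpha=v'+\frac{2v}r=h+2pv .
\end{equation}
A spherical shell moves inward by $2v\,d\lambda$, and $\alpha$ measures the local compression of volume.

Multiply Eq.~(\ref{h}) by $vq$ and integrate. Using $v\rho'=\rho(h-v')$, the left-hand side becomes
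\[
-\frac12\int\left(\frac v\rho\right)'(\rho q)^2=\frac12Z-\int\rho v'q^2 .
\]
Using $(Fn)'=\rho n\,(2h-\alpha)$ and Eq.~(\ref{Z}), the right-hand side becomes
\[
-\int Fn\,(h^2)'+\int Fh'=\int\rho nh^2(2h-\alpha)-\int\rho h^2=2Z-\int\rho\,\alpha nh^2 .
\]
Equating the two and substituting in Eq.~(\ref{Ndd}) yields the basic identity
\begin{equation}\label{key}
\ddot\cN=-8\int\rho\left(\alpha\,nh^2-v'q^2\right).
\end{equation}

\subsection{comparison of volume and radial compression}

A uniform compression has $\alpha=3v'$. We now show that the true displacement satisfies
\begin{equation}\label{three}
\alpha(r)>0,\qquad \alpha(r)\ge3v'(s)\quad\hbox{for all }r\le s .
\end{equation}
Since $\int\rho h=0$, Eq.~(\ref{super}) can be written as $h=\int_0^\infty d\nu(R)\,h_R$, where
\[
h_R=c_R-\min\{x(r),x(R)\}
\]
and the constant $c_R$ is chosen so that $\int\rho h_R=0$. An integration by parts gives $\int\rho x=\frac32\cN$. Hence the two numbers
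\[
\epsilon_R=\tfrac32-c_R,\qquad \gamma_R=x(R)-c_R
\]
are positive. Both $v$ and $\alpha$ are linear in $h$, so it suffices to verify Eq.~(\ref{three}) for the functions $v_R$ and $\alpha_R$ obtained by using $h_R$ in Eq.~(\ref{v}).

For $r\le R$ we have $h_R=\frac32-x-\epsilon_R$. Since $(r\rho)'=\rho\,(3-2x)$,
\begin{equation}
\frac{v_R}r=\frac12-\epsilon_R\,\frac m{r\rho},\qquad
\alpha_R=\frac32-\epsilon_R\left(1+2x\,\frac m{r\rho}\right).
\end{equation}
Both functions decrease, by properties (b) and (c). The decrease of $v_R/r$ means that $v_R'\le v_R/r$. Therefore $\alpha_R(r)\ge\alpha_R(s)\ge3v_R'(s)$ for $r\le s\le R$.

For $r\ge R$ we have $h_R=-\gamma_R$, and
\begin{equation}
v_R=\gamma_R\,\frac{\bar m}\rho,\qquad \alpha_R=\gamma_R\left(\frac{2p\,\bar m}\rho-1\right).
\end{equation}
Here $v_R'\le0$ by property (d), and $\alpha_R>0$ by Eq.~(\ref{tail}). Since $\alpha_R$ is continuous at $R$ and decreases before $R$, it is positive everywhere. Thus $\alpha_R(r)>0\ge3v_R'(s)$ for $s>R$, which completes the proof of Eq.~(\ref{three}).

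The same decomposition locates the single zero $r_0$ of $h$. Wherever $x\ge\frac32$, every $h_R$ is negative, because $c_R<\min\{\frac32,x(R)\}$. Consequently
\begin{equation}\label{x0}
x(r_0)<\tfrac32 .
\end{equation}

\subsection{inner and outer contributions}

Define
\[
\varphi(r)=\tfrac13\min\left\{\alpha(s):\ 0\le s\le\min(r,r_0)\right\}.
\]
This function is nonincreasing and equals a constant $\varphi_0>0$ for $r\ge r_0$. By construction $\alpha\ge3\varphi$ for $r\le r_0$, and Eq.~(\ref{three}) gives $v'\le\varphi$ everywhere.

Next consider $B=F+\rho qh$, which vanishes at zero and infinity and is nonnegative for $r\le r_0$. Equation~(\ref{h}) gives $B'=\rho\,(2nh^2-q^2)$. Since $\int\varphi B'=-\int_0^{r_0}\varphi'B\ge0$, we find
\[
\int\rho v'q^2\le\int\rho\varphi q^2\le2\int\rho\varphi\,nh^2 .
\]
We also have $\int\rho\,\alpha nh^2\ge3\int_0^{r_0}\rho\varphi\,nh^2$, because $\alpha$ is positive beyond $r_0$. Substitution in Eq.~(\ref{key}) yields
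\begin{equation}\label{inout}
-\tfrac18\,\ddot\cN\ge\varphi_0\left(Y_{\rm in}-2Y_{\rm out}\right),
\end{equation}
where
\[
Y_{\rm in}=\int_0^{r_0}\rho nh^2,\qquad Y_{\rm out}=\int_{r_0}^\infty\rho nh^2 .
\]

Both integrals can be compared with $F_0=F(r_0)$. In the inner region, the Schwarz inequality applied to $F_0=\int_0^{r_0}r\cdot rnh$ gives
\begin{equation}\label{Yin}
Y_{\rm in}\ge\frac{3F_0^2}{r_0^3}.
\end{equation}
In the outer region $|h|$ increases, so that $F=\int_r^\infty\rho|h|\ge|h|\,\bar m$. The ratio $n/\bar m$ decreases, since its derivative $n(\rho-2p\bar m)/\bar m^2$ is negative by Eq.~(\ref{tail}). For $r\ge r_0$, Eqs.~(\ref{tail}) and (\ref{x0}) therefore give
\[
\frac{n|h|}F\le\frac{n(r_0)}{\bar m(r_0)}<\frac{2x(r_0)}{r_0^3}<\frac3{r_0^3}.
\]
Since $\rho|h|=-F'$ in this region,
\begin{equation}\label{Yout}
Y_{\rm out}<\frac3{r_0^3}\int_{r_0}^\infty F\,(-F')=\frac{3F_0^2}{2r_0^3}.
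\end{equation}
Equations~(\ref{Yin}) and (\ref{Yout}) show that $Y_{\rm in}>2Y_{\rm out}$, and Eq.~(\ref{inout}) gives the desired result:
\begin{equation}\label{main}
\ddot\cN<0\qquad\hbox{whenever}\qquad\dot\cN=0 .
\end{equation}

Every stationary point of $\cN(\lambda)$ is thus a nondegenerate maximum. There cannot be two, since a minimum would lie between them. There is at least one, since $\cN$ vanishes at both ends by Eq.~(\ref{upper}). This proves statement (1).

\section{Selected applications and comparison with earlier estimates}\label{appl}

Let $\lambda_c$ denote the turning point, and write $\cN_c=\cN(\lambda_c)$ and $\Gamma=-\ddot\cN(\lambda_c)>0$. We now fix the number of atoms and call the corresponding norm $\cN_0$. For $\cN_0<\cN_c$, the two nodeless states $u_\pm$ have parameters $\lambda_-<\lambda_c<\lambda_+$, energies $\cE_\pm$, and interaction integrals $P_\pm$.

\subsection{exact counterpart of the Gaussian energy curve}

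Consider the states $\psi_\lambda=[\cN_0/\cN(\lambda)]^{1/2}u$, which all have norm $\cN_0$. By Eq.~(\ref{J}), each has the least energy among all states with the same $\cN$ and $P$ (this observation is also used in~\cite{Ohta18}). Their interaction integral is $\cN_0^2Q(\lambda)$, where $Q=P[u]/\cN^2$, and
\begin{equation}\label{Q}
\dot Q=\frac4{\cN^2}\left(\int\rho nh-\frac1\cN\int\rho n\int\rho h\right)>0 .
\end{equation}
The inequality holds because $n$ and $h$ both decrease and therefore have positive covariance. Equation~(\ref{virial}) gives $Q\ge4\lambda/\cN$, so that $Q\to\infty$ with $\lambda$.

Since $(-\nabla^2+r^2+\lambda)\psi_\lambda=(\cN/\cN_0)\,\psi_\lambda^3$ and $(\dot\psi_\lambda,\psi_\lambda)=0$,
\begin{equation}\label{curve}
\frac{d\,\cE[\psi_\lambda]}{d\lambda}=\frac12\,\cN_0\left[\cN(\lambda)-\cN_0\right]\dot Q .
\end{equation}
For $\cN_0<\cN_c$, the energy falls to a minimum at $\lambda_-$, rises to a maximum at $\lambda_+$, and then falls to $-\infty$. For $\cN_0\ge\cN_c$, it decreases strictly throughout. The exact constrained energy along this family thus has the same shape as Eq.~(\ref{Eg}).

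\subsection{stability of the two branches}

Any local minimum $\psi$ of $\cE$ at fixed norm is nodeless. Indeed, it solves $H\psi=0$ with $H=-\nabla^2+r^2+\lambda-|\psi|^2$, and the quadratic change in $\cE+\lambda\cN$ in a direction $\eta$ is at most $(\eta,H\eta)$. If $\psi$ were not the ground state of $H$, that ground state would be orthogonal to $\psi$ and would lower the energy. Equation~(\ref{curve}) shows that neither $u_+$ nor the state at $\lambda_c$ is a local minimum. Hence there is none for $\cN_0\ge\cN_c$, and $u_-$ is the only candidate for $\cN_0<\cN_c$.

In the latter case, Eq.~(\ref{J}) at $\lambda_+$ shows that every state with $P=P_+$ satisfies
\begin{equation}\label{wall}
\cE\ge\tfrac12P_+-\lambda_+\cN=\cE_+-\lambda_+(\cN-\cN_0).
\end{equation}
By compactness, $\cE$ attains a minimum on the set $\cN=\cN_0$, $P\le P_+$. Since $P_-<P_+$ and $\cE_-<\cE_+$, Eq.~(\ref{wall}) places every minimizer in $P<P_+$. It is therefore a local minimum and must be $u_-$. Any continuous path at fixed norm from $u_-$ to lower energy crosses $P=P_+$, and the path $\psi_\lambda$ never rises above $\cE_+$. The barrier is thus exactly $\cE_+-\cE_-$.

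Dynamical stability follows by the argument of Cazenave and Lions~\cite{Caze82}. For initial data close to $u_-$, the conservation laws and Eq.~(\ref{wall}) keep $P<P_+$, so the solution exists for all time. Moreover, any sequence of states with $P<P_+$, $\cN\to\cN_0$, and $\cE\to\cE_-$ has a subsequence that converges in the energy norm to a minimizer. A solution that starts sufficiently close to $u_-$ therefore remains close to it, apart from a phase. The perturbation need not be spherical.

For $u_+$ we use the theorem of Grillakis, Shatah, and Strauss~\cite{Gril87}. It gives instability when $\dot\cN<0$, provided that the second variation of $\cE+\lambda\cN$ has one negative eigenvalue, has no zero mode other than the phase, and is otherwise bounded away from zero. Here the second variation consists of $L$ and $L_0=L+2n$, both with discrete spectrum. The operator $L_0$ is nonnegative with kernel spanned by $u$, and Sec.~\ref{resp} supplies the required properties of $L$ on radial functions. Hence $u_+$ is unstable, which completes statement (2).

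\subsection{barrier and breathing mode near the threshold}

Equation~(\ref{main}) gives $\lambda_\pm-\lambda_c\sim\pm[2(\cN_c-\cN_0)/\Gamma]^{1/2}$, where $\sim$ means that the ratio tends to one. Along each branch $d\cE_\pm/d\cN_0=-\lambda_\pm$. Integration of the difference gives the barrier in physical units,
\begin{equation}\label{barrier}
\Delta E\sim\frac23\,N_c\hbar\omega_0\left(\frac{2\cN_c}\Gamma\right)^{1/2}\left(1-\frac N{N_c}\right)^{3/2}.
\end{equation}

Linearization of Eq.~(\ref{TDGP}) shows that the real part $\eta$ of a perturbation obeys $\partial_t^2\eta=-L_0L\eta$. The lowest radial Bogoliubov frequency $\omega_B$ is therefore given by
\begin{equation}\label{ray}
\left(\frac{2\omega_B}{\omega_0}\right)^2=\min_{\eta\perp u}\frac{(\eta,L\eta)}{D(\eta)},\qquad D(\eta)=(\eta,L_0^{-1}\eta).
\end{equation}
Put $w=\dot u-(\dot\cN/2\cN)\,u$. This function is orthogonal to $u$ and satisfies
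\[
Lw=-u+(\dot\cN/\cN)\,u^3,\qquad (w,u^3)=\tfrac14\cN^2\dot Q>0 .
\]
Every radial $\eta\perp u$ can thus be written as $\eta=sw+\zeta$, with $\zeta$ orthogonal to both $u$ and $u^3$. The cross term vanishes, leaving
\begin{equation}\label{split}
(\eta,L\eta)=s^2e+(\zeta,L\zeta),\qquad e=(\dot\cN/\cN)\,(w,u^3).
\end{equation}

The strict form of Eq.~(\ref{poinc}), the discreteness of the spectra, and continuity in $\lambda$ give $D(\zeta)\le C\,(\zeta,L\zeta)$ with one constant $C$ near $\lambda_c$. On the stable branch $e>0$. The trial function $w$ gives the first of the bounds
\[
\frac{D(w)}e\le\left(\frac{\omega_0}{2\omega_B}\right)^2\le\frac{D(w)}e+C ,
\]
and the second follows from $\sqrt{D(\eta)}\le|s|\sqrt{D(w)}+\sqrt{D(\zeta)}$ and the Schwarz inequality. At $\lambda_c$ we have $(w,u^3)=-\frac12(\dot u,Lu)=\frac12\cN_c$, so that $e\sim\frac12\dot\cN$. There the equation $L_0(uf)=w$ is solved by $f'=-v$, and $D(w)$ takes the value $D_c=\int\rho v^2$. Hence
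\begin{equation}\label{soft}
\omega_B\sim\frac{\omega_0}2\left(\frac{\Gamma\cN_c}{2D_c^2}\right)^{1/4}\left(1-\frac N{N_c}\right)^{1/4}.
\end{equation}
Equations~(\ref{barrier}) and (\ref{soft}) prove statement (3), confirming the exponents of Refs.~\cite{Ueda98,Huep99,Huep03}.

\subsection{critical number, radius, and chemical potential}

Equation~(\ref{upper}) already bounds $N_c$ by its Gaussian value. At $\lambda_c$, Eq.~(\ref{split}) shows that $(\eta,L\eta)>0$ for every radial $\eta\perp u$ that is not a multiple of $\dot u$. Take the uniform compression $\eta=(\frac32-x)u$. By Eq.~(\ref{Lx}), $L\eta=-(4r^2+2\lambda+n)u$, so $\eta$ is not such a multiple, and
\begin{equation}\label{five}
0<(\eta,L\eta)=4U-\tfrac34P=5U-T .
\end{equation}
The uncertainty principle now gives $\bar\beta^4>\frac15$, and Eq.~(\ref{virial}) gives $\lambda_c<-\bar\beta^2$. Together, the bounds at the threshold are
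\begin{equation}
\frac{N_c|a|}{d_0}<\frac{2\sqrt{2\pi}}{5^{5/4}},\qquad
\langle r^2\rangle_c>\frac{3\,d_0^2}{2\sqrt5},\qquad
\mu_c>\frac{\hbar\omega_0}{2\sqrt5}.
\end{equation}
Each right-hand side is the Gaussian value, which proves statement (4). Equation~(\ref{five}) also shows that the earlier instability condition $T\ge5U$~\cite{Fuku03b,Ohta18} misses a whole interval of unstable states just beyond $\lambda_c$.

\subsection{effect of trap anisotropy and remaining questions}

The turning point survives a small deformation of the trap. The radial derivative of Eq.~(\ref{GP}) gives $(L+2/r^2)(-u')=2ru>0$. Its scalar product with the positive lowest eigenfunction of $L+2/r^2$ shows that $L$ is strictly positive for all angular momenta $\ell\ge1$. Thus $L$ is invertible on all real functions, and the branch depends smoothly on $\lambda$ and on the three trap frequencies. The deformed states remain nodeless, because zero is an isolated lowest eigenvalue of $L_0$. On any compact interval of $\lambda$ with $\lambda_c$ in its interior, the deformed branch therefore has a single stationary point of $\cN$, again a nondegenerate maximum, provided that the anisotropy is small enough.

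The global count of states is proved here only for the spherical trap, since the sign rule relies on the radial equation. The value $0.575$ remains a numerical result. We have also not shown that the instability leads to collapse in finite time for the states beyond $\lambda_c$ with $T<5U$.

\end{document}
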